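\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\oM{\overline{\mathcal M}}
\newcommand\RM{\mathbb R\overline{\mathcal M}}
\newcommand\calP{\mathcal P}
\newcommand\calQ{\mathcal Q}
\newcommand\calK{\mathcal K}
\newcommand\ev{\operatorname{ev}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\OG{\operatorname{OG}}
\newcommand\eu{\operatorname{eu}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Real rational curves in flag manifolds]{Real rational curves in flag manifolds: a vanishing theorem and a formula via equivariant $J$-functions}
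\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a complex flag manifold of odd dimension, with a real structure and a real orientation in the sense of Georgieva and Zinger. We determine all genus $0$ real Gromov--Witten invariants of $X$ with conjugate pairs of insertions, descendants included. For simple $G$ they vanish identically outside three families: the Grassmannians $\Gr(2m+1,2n)$, the adjoint varieties, and the orthogonal Grassmannians $\OG(3,2n)$. In these families their generating function is an explicit linear combination of special values of derivatives of the equivariant $J$-function of $X$. As an application, we identify certain signed counts of real curves of degree $2e+1$ in $\Gr(2m+1,2n)$, up to sign, with quantum Littlewood--Richardson numbers of degree $e$ of $\Gr(m+1,n)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
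Let $X$ be a complex flag manifold of odd dimension and let $\phi$ be an antiholomorphic involution of $X$. We write $X=G/P$, where $G$ is the simply connected cover of $\operatorname{Aut}^0(X)$. Then $\phi$ determines a real form $G_{\mathbb R}$ of $G$.

Denote by $\RM_l(\beta)$ the moduli space of real stable maps to $X$ of genus $0$ and degree $\beta$, with $l$ conjugate pairs of marked points $z_i^\pm$. Domains with and without real points are both allowed. This is a compact orbifold of real dimension $\dim X+c_1\cdot\beta+2l-3$. A \emph{real orientation} of $(X,\phi)$ orients all these spaces \cite{GZ2,GZ5}, and we assume throughout that one is given. It defines the \emph{real Gromov--Witten invariants}
$$
\la a_1,\dots,a_l\ra_\beta=\int_{\RM_l(\beta)}\ev_1^*a_1\cdots\ev_l^*a_l,\qquad a_i\in H^*(X),
$$
where $\ev_i$ is evaluation at $z_i^+$, and their analogues with descendants. For Schubert classes these numbers count, with signs, the real rational curves which meet general Schubert varieties. They therefore give lower bounds in real quantum Schubert calculus. Our goal is to compute them for all $(X,\phi)$. Constraints at real points and curves of higher genus are not considered.

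\subsection{Earlier work}
Invariants of this kind go back to Welschinger \cite{We}. In arbitrary dimension they were introduced in \cite{Ge,FT}. They have been computed for $\PP^{2n-1}$ by localization \cite{FT} and by a real WDVV relation \cite{GZ1}; see also \cite{ST}. For many targets that relation reduces the problem to invariants with one pair of points, which it takes as input. Projective complete intersections are treated in \cite{PSW,PZ,GZ4}, and several threefolds in \cite{BG,CZ,Ng}. To our knowledge the invariants had not been determined for Grassmannians other than projective spaces, and there was no general result for $G/P$.

\subsection{Three families}\label{families}
Consider the following pairs $(X,\phi)$, each with a distinguished curve class $\beta_0$.

\smallskip
(A) $X=\Gr(k,2n)$ with $k=2m+1$, and $\phi$ is induced by an antilinear map $\jmath$ of $\CC^{2n}$ with $\jmath^2=\pm1$. The class $\beta_0$ is that of a line.

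(B) $X$ is the adjoint variety, i.e.\ the closed orbit in $\PP(\mathfrak g)$, and $G_{\mathbb R}$ has a compact Cartan subgroup. The class $\beta_0$ is that of the conic cut out by the $\mathfrak{sl}_2$ of a long root.

(C) $X=\OG(3,2n)$, $n\ge4$, is the variety of isotropic $3$-planes in the complexification of a real quadratic space of signature (odd, odd). The class $\beta_0$ is that of a conic $\{\ell\oplus W\}$. Here $W$ runs through one family of isotropic planes in a nondegenerate $4$-space, and $\ell$ is an isotropic line orthogonal to that space.
\smallskip

Each family has real-orientable members (see \ref{data}).

\begin{Thm}\label{intro}
Let $G$ be simple. If $(X,\phi)$ is not of type {\rm(A)}, {\rm(B)} or {\rm(C)}, then all its genus $0$ real invariants vanish. If it is, then the functional $a\mapsto\la a\ra_\beta$ is nonzero exactly for $\beta=\beta_0$.
\end{Thm}

Our main result, Theorem \ref{main}, makes this functional explicit and gives a closed formula for all the other invariants in terms of the complex ones. The case of non-simple $G$ is reduced to the simple case in \ref{products}.

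\subsection{The method}
We localize with respect to a compact torus in $G_{\mathbb R}$. A fixed real curve consists of one real component and two conjugate tails. As in \cite{PSW,PZ}, the sum over all tails is a special value of a complex generating function. It remains to find the possible real components and their contributions, with signs. The first task is a question about root systems, and it leads to the three families. For the second we avoid computing the orientation of any multiple cover. The contributions are reduced to those for $\PP^1$, and these are forced by the vanishing of the one-point invariants of $\PP^1$ in degree greater than one.

\subsection{Connection with quantum Schubert calculus}\label{schubert}
Let $X$ be of type (A). Take partitions $\alpha\subset(m+1)\times(n-m-1)$ and $\nu\subset m\times(n-m)$. Define $\lambda=\lambda(\alpha,\nu)\subset k\times(2n-k)$ by requiring that the numbers $\lambda_i+k-i$ be, in some order,
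$$
2(\alpha_i+m+1-i)+1\quad(1\le i\le m+1),\qquad 2(\nu_i+m-i)\quad(1\le i\le m).
$$

\begin{Thm}\label{half}
Let $\alpha,\alpha',\kappa\subset(m+1)\times(n-m-1)$ with $\kappa_{m+1}=0$. Put $\lambda=\lambda(\alpha,\kappa+(1^m))$ and $\mu=\lambda(\alpha',\emptyset)$. Then for all $e\ge0$
$$
\la\sigma_\lambda,\sigma_\mu\ra_{2e+1}=\pm\la\sigma_\alpha,\sigma_{\alpha'},\sigma_\kappa\ra_e^{\Gr(m+1,n)},
$$
where the right hand side is a complex three-point invariant of degree $e$.
\end{Thm}

For classical Schubert problems, a relation between real Grassmannians and complex ones of half the size is studied in \cite{FM}. Proposition \ref{two} below gives all two-point invariants in type (A).

\subsection{Organization of the paper}
Section \ref{S2} recalls what we need about orientations and proves a localization formula. Section \ref{S3} states the main result. Section \ref{S4} treats $\PP^1$, and Section \ref{S5} deduces the general case. Theorem \ref{half} is proved in Section \ref{S6}.

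\section{Equivariant integration over spaces of real maps}\label{S2}

\subsection{Orientations}
For $\gamma\in H_2(X,\ZZ)$ put $\bar\gamma=-\phi_*\gamma$. A real orientation \cite[Definition 1.1]{GZ5} consists of a line bundle $L$, a homotopy class of isomorphisms $\det TX\simeq L\otimes\phi^*\overline L$ compatible with the conjugations, and a spin structure on $TX^\phi\oplus L^*|_{X^\phi}$. Put $\eps(\gamma)=(-1)^{c_1(L)\cdot\bar\gamma}$. Then
\begin{equation}\label{even}
\bar\gamma=\gamma\quad\Longrightarrow\quad c_1\cdot\gamma\ \text{ is even and }\ \eps(\gamma)=(-1)^{c_1\cdot\gamma/2}.
\end{equation}
We use only two properties of the resulting orientations, for $\beta\ne0$.

\smallskip
(O1) Permuting the pairs of marked points preserves the orientation of $\RM_l(\beta)$. Exchanging the two points of one pair reverses it.

(O2) Consider the gluing map
$$
\RM_{l+1}(\beta)\times_X\oM_{0,l'+1}(X,\gamma)\longrightarrow\RM_{l+l'}(\beta+\gamma+\bar\gamma).
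$$
It attaches a complex curve at $z^+_{l+1}$ and its conjugate at $z^-_{l+1}$. The other marked points of the complex curve become points $z_i^+$. The normal bundle of this immersion is the tensor product of the two tangent lines at the first node. Give the normal bundle and the fibers of $\oM_{0,l'+1}(X,\gamma)\to X$ their complex orientations. Then the induced orientation of the target is $\eps(\gamma)$ times its own.
\smallskip

Property (O1) holds because the fibers of the forgetful maps are oriented by $z_i^+$. Property (O2) combines the comparisons of orientations for disjoint unions, doublets and conjugate nodes in \cite[Propositions 3.12--3.14]{GZ5}; see also \cite[Theorems 1.2 and 1.4]{GZ3}. The part of the sign which does not depend on the degree is $+1$, since for $\gamma=0$ and $l'=2$ the gluing map is a section of a forgetful map.

\subsection{Generating functions}
Let $S$ be a compact torus which acts holomorphically on $X$, commutes with $\phi$, and has finitely many fixed points. Let $\calK$ be the fraction field of $H_S^*(pt,\CC)$. We write $\eu$ for equivariant Euler classes and $H$ for the equivariant class $c_1(TX)$.

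An \emph{insertion} is a polynomial $f(\psi)$ with coefficients in $H_S^*(X)$. At the $i$-th pair its coefficients are pulled back by $\ev_i$, and $\psi$ becomes the cotangent class at $z_i^+$. Call $f$ \emph{even} or \emph{odd} if $\phi^*f(-\psi)=f(\psi)$ or $-f(\psi)$ respectively. Exchanging $z_i^+$ and $z_i^-$ replaces $f(\psi)$ by $\phi^*f(-\psi)$. So by (O1) an invariant with an even insertion vanishes, and all invariants are recorded by
$$
\mathcal Z(t;f)=\sum_{\beta}\sum_{l\ge0}\frac{Q^\beta}{2^l\,l!}\la f,\underbrace{t,\dots,t}_l\ra_\beta,\qquad t\text{ odd}.
$$
We treat $t$ as a formal variable and allow $f$ to be arbitrary.

In the complex theory we always use the Novikov variables
$$
q^\gamma=\eps(\gamma)\,Q^{\gamma+\bar\gamma}.
$$
For $p\in X^S$ put
\begin{equation}\label{F}
F_p(t,z;f)=f(-z)|_p+\sum_{(\gamma,l)\neq(0,0)}\frac{q^\gamma}{l!}\Big\la\frac{[p]}{z-\psi},f,t,\dots,t\Big\ra^{\CC}_{0,l+2,\gamma}.
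\end{equation}
This is the derivative in the direction $f$ of Givental's descendant $J$-function, restricted to $p$. We compute the brackets by localization, so that each coefficient is a rational function of $z$. The tangent weight of a fixed curve at a point over $p$ is zero or a positive multiple of a weight of $T_pX$. Hence the poles in $z$ lie at $0$ and at negative multiples of these weights.

\begin{Lem}\label{odd}
Let $S'\subset S$ be a subtorus and $Y$ a $\phi$-stable connected component of $X^{S'}$. Then $\dim Y$ is odd. In particular $X^S$ has no real points.
\end{Lem}

\begin{proof}
The involution exchanges the subbundles of weights $w$ and $-w$ of the normal bundle of $Y$. So this bundle has even rank.
\end{proof}

\subsection{Real edges}\label{edges}
A \emph{real edge} is a $\phi$-stable component of $X^{S'}$ for a subtorus $S'$ of codimension one. In the rest of this section we assume:
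\begin{equation}\label{star}
\text{every real edge is isomorphic to }\PP^1.
\end{equation}
A real edge then contains two $S$-fixed points, which are exchanged by $\phi$. Let $\calP$ be the set of all such points. For $p\in\calP$ let $C_p$ be a real edge through $p$, and let $2x_p$ be the weight of $T_pC_p$. Since $H|_{\phi(p)}=-H|_p$, we have
\begin{equation}\label{Hp}
H|_p=(c_1\cdot C_p)\,x_p.
\end{equation}
Thus $p$ determines $S'$, and $C_p$ is unique. No other weight of $T_pX$ is proportional to $x_p$. Therefore $F_p$ is regular at $z=2x_p/d$ for every $d\ge1$.

Consider the $S$-fixed points of $\RM_1(d[C_p])$ which are irreducible covers of $C_p$ sending $z_1^+$ to $p$. They are isolated, because the complexified tangent space has the weights $2rx_p/d$ with $0<|r|\le d$, together with weights which are nontrivial on $S'$. Let $c_{p,d}\in\calK$ be the sum over these points of $1/(|\!\operatorname{Aut}|\cdot\eu(T\RM_1))$.

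\begin{Prop}\label{loc}
For any orientations satisfying {\rm(O1)} and {\rm(O2)},
$$
\mathcal Z(t;f)=\sum_{p\in\calP}\sum_{d\ge1}c_{p,d}\,Q^{d[C_p]}\,F_p(t,2x_p/d;f).
$$
If $\RM_l(\beta)$ has a fixed point, then $\beta-[C_p]$ is effective or zero for some $p\in\calP$.
\end{Prop}

\begin{proof}
Take a fixed real stable map. Its nodes and contracted components map to $X^S$, so none of them is preserved by the involution. An involution of a tree which preserves no edge fixes exactly one vertex. Hence exactly one component is real; we call it the core. Its image is an invariant $\phi$-stable curve. This curve is fixed pointwise by a subtorus of codimension one, so it is a real edge. The core is a cover of some degree $d$, totally ramified over the two fixed points. It has no special points other than these two ends. This gives the last assertion.

Now apply the localization theorem \cite{AB}. Let $z_0^+$ be the point carrying $f$. Let $\xi$ be the end of the core on the side of $z_0^+$, and let $p$ be its image. The tangent weight at $\xi$ is $z=2x_p/d$. If $\xi=z_0^+$, there are no other pairs, and we obtain $c_{p,d}f(-z)|_p$.

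Otherwise a tail is attached at $\xi$. It contains $z_0^+$ and one point from each of the other $l$ pairs. Since $t$ is odd, (O1) shows that the $2^l$ choices contribute equally. So we cancel the factor $2^{-l}$ and assume that the tail contains all the $z_i^+$. The fixed locus is then the product of a point counted by $c_{p,d}$ and the fixed locus of $\ev^{-1}(p)\subset\oM_{0,l+2}(X,\gamma)$. Smoothing the node contributes $1/(z-\psi)$, and (O2) contributes $\eps(\gamma)$. We obtain the corresponding term of \eqref{F}.
\end{proof}

\section{The main result}\label{S3}

\subsection{The data}\label{data}
From now on, except in Section \ref{S4}, $S$ is a maximal compact torus of $G_{\mathbb R}$. Its centralizer $T\subset G$ is a maximal torus \cite[Proposition 6.60]{Kn}, so $X^S=X^T$ is finite.

In types (A), (B), (C) we shall show that \eqref{star} holds. The set $\calP$ consists of the fixed points $p$ which are joined to $\phi(p)$ by a $T$-invariant curve, and $[C_p]=\beta_0$. Write $c_1\cdot\beta_0=2h+2$. We shall also show that the normal bundle of $C_p$ is an equivariant sum of $2h$ line bundles of degree $1$ and some of degree $0$. The weights at $p$ of the former have the form
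$$
x_p\pm w_{p,1},\ \dots,\ x_p\pm w_{p,h}.
$$
We put $w_{p,0}=x_p$.

In type (A) let $\pm a_1,\dots,\pm a_n$ be the weights of $S$ on $\CC^{2n}$. A point of $\calP$ is a coordinate subspace with weights $\pm a_i$, $i\in I$, and one of $\pm a_j$, where $|I|=m$ and $j\notin I$. The $w_{p,i}$ are $a_1,\dots,a_n$ up to order and sign. Put
$$
E_{I,j}(\xi)=\prod_{i\in I,\ l\notin I}(\xi_i-\xi_l)\prod_{l\notin I\cup\{j\}}(\xi_j-\xi_l).
$$
We write cohomology classes as symmetric polynomials $f$ in the Chern roots of the dual tautological bundle, and define $f^\flat$ by
\begin{multline*}
2y\,f^\flat(y_1^2,\dots,y_m^2;y^2)\\=f(y_1,-y_1,\dots,y_m,-y_m,y)-f(y_1,-y_1,\dots,y_m,-y_m,-y).
\end{multline*}

All three types occur. Every $X$ of type (A) is real-orientable with $L=\mathcal O(n)$. Indeed, if $\jmath^2=-1$ there are no real points. If $\jmath^2=1$, both $w_2(TX^\phi)$ and $w_2(L)|_{X^\phi}$ equal $nw_1^2$, where $w_1$ refers to the tautological bundle. Other examples without real points are given by the compact forms of types $A_r$, $B_r$, $F_4$ in (B), and by signature $(1,2n-1)$ in (C).

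\begin{Thm}\label{main}
Let $G$ be simple.
\begin{enumerate}
\item If $(X,\phi)$ is not of type {\rm(A)}, {\rm(B)} or {\rm(C)}, then $\mathcal Z=0$.
\item In these three types the class $\ev_*[\RM_1(\beta)]\in H^*_S(X)$ vanishes for $\beta\ne\beta_0$. Up to one overall sign, the class $\zeta=\ev_*[\RM_1(\beta_0)]$ is given by
\begin{align*}
&{\rm(A)}\quad\int_X\zeta f=\sum_{I,j}\frac{f^\flat(a_I^2;a_j^2)}{E_{I,j}(a_1^2,\dots,a_n^2)},\\
&{\rm(B)}\quad\zeta=1,\\
&{\rm(C)}\quad\zeta=\sqrt{\eu}\,(V^\perp/V).
\end{align*}
Here $V$ is the tautological bundle, and $\sqrt{\eu}$ is the Euler class of a maximal positive definite real subbundle of an oriented orthogonal bundle.
\item In these three types
$$
\mathcal Z(t;f)=\sum_{p\in\calP}\frac{\zeta|_p}{\eu(T_pX)}\sum_{d\ \mathrm{odd}}
\frac{Q^{d\beta_0}\,F_p(t,2x_p/d;f)}{\displaystyle d\prod_{\substack{0<r<d\\ r\ \mathrm{odd}}}\ \prod_{i=0}^h\Big(w_{p,i}^2-\frac{r^2}{d^2}x_p^2\Big)}.
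$$
\end{enumerate}
\end{Thm}

The coefficients of $\mathcal Z$ are polynomial in the equivariant parameters. Setting these to zero gives the ordinary invariants.

\subsection{Invariants with one or two pairs}
Let $\star$ be the small equivariant quantum product, and put
$$
U(\hbar)a=a+\sum_{\gamma\ne0}q^\gamma\,\ev_{1*}\Big(\frac{\ev_2^*a}{\hbar-\psi_1}\Big),
$$
with push-forward from $\oM_{0,2}(X,\gamma)$. We shall see in \ref{plan} that $H|_p\ne0$ for all $p\in X^S$. Hence $H$ has a $\star$-inverse, which is a power series with coefficients in $H^*_S(X)\otimes\calK$.

\begin{Cor}\label{cor}
In types {\rm(A)}, {\rm(B)}, {\rm(C)}, for $a,b\in H_S^*(X)$ with $b$ odd, we have
\begin{gather}
\sum_\beta Q^\beta\la a,b\ra_\beta=(c_1\cdot\beta_0)\,Q^{\beta_0}\int_X\zeta\cdot(a\star b\star H^{-1}),\label{twopt}\\
\sum_\beta Q^\beta\big(2H+(c_1\cdot\beta)\hbar\big)\ev_*\frac{[\RM_1(\beta)]}{\hbar-\psi}=(c_1\cdot\beta_0)\,Q^{\beta_0}\,U(\hbar)\zeta.\label{onept}
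\end{gather}
\end{Cor}

\begin{proof}
Let $D$ be the derivation $Q^\beta\mapsto\frac12(c_1\cdot\beta)Q^\beta$, so that $Dq^\gamma=(c_1\cdot\gamma)q^\gamma$. We use the following standard identities of the complex theory \cite{Gi}. They are taken at $t=0$, and $U^*$ is the adjoint for the Poincar\'e pairing.
\begin{gather*}
F_p(0,z;a)=(U(z)a)|_p,\qquad z\,\partial_bF_p(0,z;a)=F_p(0,z;b\star a),\\
(H+zD)\circ U(z)=U(z)\circ(H\star{}+zD),\\
F_p\Big(0,z;\frac a{\hbar-\psi}\Big)=\frac{F_p(0,z;U(\hbar)^*a)}{\hbar+z}.
\end{gather*}
For each $(p,d)$ put $z=2x_p/d$ and $v=c_{p,d}Q^{d\beta_0}U(z)^*[p]$. The third identity and \eqref{Hp} give $zDv=H\star v$. By Proposition \ref{loc} and Theorem \ref{main}(2), $\sum_{p,d}v=Q^{\beta_0}\zeta$. Therefore
$$
\frac12\sum_\beta Q^\beta\la H\star a,b\ra_\beta=\sum_{p,d}\frac1z(b\star H\star a,v)=\big(b\star a,D(Q^{\beta_0}\zeta)\big).
$$
This is \eqref{twopt}. By the last identity,
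$$
\sum_\beta Q^\beta\ev_*\frac{[\RM_1(\beta)]}{\hbar-\psi}=\sum_{p,d}\frac{U(\hbar)v}{\hbar+z}.
$$
Applying $H+\hbar D$ gives $\sum U(\hbar)Dv$, which proves \eqref{onept}.
\end{proof}

Formula \eqref{twopt} can be viewed as an equivariant solution of the two-point case of the WDVV relation of \cite{GZ1}. In type (B), $U(\hbar)\zeta$ is, up to sign, the small $J$-function of $X$ without its exponential prefactor. By \cite{Br}, its coefficients at a fixed point are integrals of $1$ over spaces of based quasi-maps. Thus \eqref{onept} expresses the real one-point descendants of an adjoint variety through these equivariant volumes.

\section{Example: $X=\PP^1$}\label{S4}

\subsection{The setting}
Let a compact torus $S$ act on $\PP^1$ with tangent weights $\pm2x\ne0$ at the fixed points $p_\pm$, commuting with a real structure. Take \emph{any} orientations of the spaces $\RM_l(d)$, $d\ge1$, which satisfy (O1) and (O2) with $\eps(e)=(-1)^e$. Thus $q=-Q^2$. For the standard orientations these contributions were computed directly in \cite{FT,GZ4}. We need to know that the two properties determine them.

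\begin{Prop}\label{line}
We have $c_{p_\pm,d}=0$ for even $d$. For odd $d$,
$$
c_{p_\pm,d}=\frac{c_{p_\pm,1}}{d}\prod_{\substack{0<r<d\\ r\ \mathrm{odd}}}\Big(x^2-\frac{r^2}{d^2}x^2\Big)^{-1}.
$$
\end{Prop}

\begin{proof}
Let $y\in H^2_S(\PP^1)$ restrict to $\pm x$ at $p_\pm$, and put $P(y)=y^2-x^2$. For $f=1$ and $f=y$ we have \cite{Gi}
$$
F_{p_\pm}(0,z;f)=\sum_{e\ge0}q^e\,\frac{f(\pm x+ez)}{\prod_{s=1}^eP(\pm x+sz)}.
$$
The space $\RM_1(d)$ has dimension $2d$. So $\ev_*[\RM_1(d)]$ has negative degree and vanishes for $d>1$. For $d=1$ it is a sign $\delta$. Hence $\mathcal Z(0;f)=\delta Q\int f$.

Since $F_{p_\pm}(0,z;f)=f|_{p_\pm}+O(Q^2)$, this equality and Proposition \ref{loc} determine the $c_{p_\pm,d}$ by induction on $d$. It suffices to check that the claimed values satisfy it. For odd $d$ they read
$$
c_{p_\pm,d}\,Q^d=\frac{\delta\,Q\,q^{(d-1)/2}}{d\,P'(\pm x)\prod_{0<r<d,\ r\ \mathrm{odd}}P(rx/d)}.
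$$
For $z=\pm2x/d$ we have $\pm x+sz=\pm(d+2s)x/d$. So, for odd $N$, the coefficient of $\delta Qq^{(N-1)/2}$ in Proposition \ref{loc} becomes
$$
\sum_\pm\ \sum_{\substack{0<d\le N\\ d\ \mathrm{odd}}}\frac{f(\pm Nx/d)}{d\,P'(\pm x)\prod_{0<r\le N,\ r\ \mathrm{odd},\ r\ne d}P(rx/d)}.
$$
This is the sum of the residues of
$$
\frac{f(Nw)\,dw}{P(w)P(3w)\cdots P(Nw)}
$$
at its finite poles $w=\pm x/d$. It equals $\int f$ for $N=1$. For $N\ge3$ it vanishes, because the form is regular at infinity.
\end{proof}

\section{Proof of the main result}\label{S5}

\subsection{Plan of the proof}\label{plan}
There are four steps.

$\bullet$ Step 1: classify the real edges. By Proposition \ref{loc} this gives part (1).

$\bullet$ Step 2: show that the one-point classes vanish for $\beta\ne\beta_0$.

$\bullet$ Step 3: compute $\zeta$.

$\bullet$ Step 4: deduce the values $c_{p,d}$ from Proposition \ref{line}.

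\smallskip
Define an involution $\theta$ on the characters of $T$ by $(\theta\chi)(t)=\overline{\chi(\bar t)}^{\,-1}$. Then $\theta\chi|_S=\chi|_S$, and $\chi|_S=0$ if and only if $\theta\chi=-\chi$. No root vanishes on $S$. So a generic element of $\operatorname{Lie}S$ defines a $\theta$-stable system of positive roots, and $\theta$ is a diagram automorphism. It is trivial exactly when $G_{\mathbb R}$ has a compact Cartan subgroup.

Let $\mu_p$ be the $T$-weight of $\det T_pX$. The map $p\mapsto\mu_p$ is injective and equivariant for the Weyl group, and
\begin{equation}\label{mu}
\mu_{\phi(p)}=-\theta\mu_p.
\end{equation}
If $H|_p=\mu_p|_S$ were zero, $p$ would be real. So $H|_p\ne0$ by Lemma \ref{odd}.

\subsection{Step 1}
Suppose that there is a real edge $Y\subset X^{S'}$. We show that $(X,\phi)$ is of type (A), (B) or (C), and that $Y$ is a $T$-invariant curve of class $\beta_0$.

The variety $Y$ is a flag manifold of the centralizer of $S'$. The simple roots of this centralizer are permuted by $\theta$. Their sums over the $\theta$-orbits restrict to linearly independent characters of $S/S'$, so there is only one orbit. The root system is therefore $A_1$, $A_1\times A_1$ or $A_2$. Since $\dim Y$ is odd, $Y$ is either a $T$-invariant $\PP^1$ or $SL(3)/B$. In the second case some $\alpha+\theta\alpha$ is a root. For a diagram involution this happens only in type $A_{2r}$.

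\smallskip
\emph{Type $A_{N-1}$ with $\theta\ne1$.} Here $\phi$ comes from an antilinear map $\jmath$ of $\CC^N$ with $\jmath^2=\pm1$. Let $b_1,\dots,b_s$ be the dimensions of the successive quotients of the flags in $X$. All curve classes satisfy $\bar\gamma=\gamma$, and the Schubert lines have Chern numbers $b_i+b_{i+1}$. By \eqref{even} the $b_i$ have the same parity. Since $\dim X$ is odd, they are odd.

Over $Y$ each quotient splits into $S'$-weight bundles, and $\jmath$ exchanges opposite weights. So each quotient contains the weight zero. But the zero weight space of $S'$ in $\CC^N$ has dimension at most $3$. Hence $s\le3$.

If $s=3$, then $N$ is odd and $\jmath^2=1$. Consider the lines along which only the first subspace moves. The real ones are parametrized by the real flag manifold with quotients of dimensions $b_1-1,\,2,\,b_2-1,\,b_3$. It is not orientable, because these include nonzero numbers of both parities. The corresponding space $\RM_1$ is a bundle of complex projective lines over it, so it is not orientable either. This is a contradiction. Thus $s=2$ and $N$ is even. We are in type (A), and $Y$ is a line.

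\smallskip
In all remaining cases $Y$ is a $T$-invariant curve which joins some $p$ to $\phi(p)=s_\alpha p$. Writing $\mu=\mu_p$, we get from \eqref{mu}
\begin{equation}\label{root}
\mu+\theta\mu=\la\mu,\alpha^\vee\ra\,\alpha\ne0,\qquad\text{hence}\quad\theta\alpha=\alpha.
\end{equation}

\emph{The case $\theta=1$.} Now $\mu$ is a multiple of $\alpha$. If $\alpha$ is long, we are in type (B) and $[Y]=\beta_0$. If $\alpha$ is short, $X$ is a quadric of dimension $2r-1$, the variety of isotropic planes in a symplectic $\CC^{2r}$, or $F_4/P_4$. These have Picard number one and odd index ($2r-1$, $2r-1$ and $11$), contrary to \eqref{even}.

\smallskip
\emph{Type $D_n$, $n\ge4$, with $\theta\ne1$.} The real form belongs to a quadratic space of signature (odd, odd), after a triality if $n=4$. In the usual coordinates $\theta$ changes the sign of the last entry. By \eqref{root} we may assume $\alpha=(1,1,0,\dots,0)$ and $\mu=(u,u,0,\dots,0,v)$ with $u\ne0$.

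If $v=0$, then $X=\OG(2,2n)$ has odd index $2n-3$. If $0\ne|v|\ne|u|$, then $X$ is a $\PP^2$-bundle over $\OG(3,2n)$. A line in a fiber then has $\bar\gamma=\gamma$ and $c_1\cdot\gamma=3$. Both cases contradict \eqref{even}. So $|v|=|u|$, we are in type (C), and $[Y]=\beta_0$.

\smallskip
\emph{Type $E_6$ with $\theta\ne1$.} Since $-\theta$ lies in the Weyl group, all curve classes satisfy $\bar\gamma=\gamma$. Let $M$ be the Levi factor of $P$. By \eqref{even} the class $c_1=2\rho-2\rho_M$ is divisible by $2$, so $\rho_M$ is a weight. The root lattice has index $3$ and contains $2\rho_M$, so it contains $\rho_M$. Hence $M$ has no factor $A_r$ with $r$ odd.

This leaves the types $\emptyset$, $A_2$, $A_2\times A_2$, $A_4$, $D_4$, $D_5$, for which $\dim X=36,33,30,26,24,16$. So $M$ has type $A_2$. On the other hand, the $\theta$-fixed roots form a system $D_4$. It contains two mutually orthogonal roots orthogonal to $\alpha$. By \eqref{root} they are orthogonal to $\mu$. This is impossible, since the roots orthogonal to $\mu$ form a system $A_2$.

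\smallskip
This proves \eqref{star} and part (1). Conversely, a $T$-invariant curve joining $p$ to $\phi(p)$ is $\phi$-stable. It is therefore contained in a real edge, and so is one. The descriptions above show that such curves exist in each of the three types.

\subsection{Step 2}
Let $\beta\ne0$ be effective. The space $\oM_{0,2}(X,\beta)$ is irreducible \cite{KP}, of dimension $\delta_\beta=\dim X+c_1\cdot\beta-1$. Its image $Z_\beta\subset X\times X$ is thus the closure of a $G$-orbit $O_\beta$. The next argument is familiar from the quantum Chevalley formula \cite{FW}.

\begin{Lem}\label{finite}
If $\dim Z_\beta=\delta_\beta$, then $\beta$ is the class of a $T$-invariant curve, and evaluation is an isomorphism over $O_\beta$.
\end{Lem}

\begin{proof}
The boundary is $G$-invariant and has dimension less than $\delta_\beta$, so its image misses $O_\beta$. The orbit contains a $T$-fixed pair. The fiber over this pair is finite, so it consists of $T$-fixed maps with irreducible domain. Each is a cover of the unique invariant curve joining the two points. Its degree is one, since covers of higher degree move in the fiber. So the fiber is a single map without automorphisms. A bijective morphism of smooth complex varieties is an isomorphism.
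\end{proof}

The space $\RM_1(\beta)$ has real dimension $\delta_\beta$. Its image in $X$ lies in the compact $S$-invariant set $\{x:(x,\phi(x))\in Z_\beta\}$. This is the real locus of $Z_\beta$ for the involution $(x,y)\mapsto(\phi(y),\phi(x))$, so its real dimension is at most $\dim Z_\beta$. Equivariant Borel--Moore homology vanishes in degrees above the dimension. Hence $\ev_*[\RM_1(\beta)]\ne0$ implies $\dim Z_\beta=\delta_\beta$.

In that case $\beta$ is the class of a $T$-invariant curve, and $c_1\cdot\beta\le\dim X+1$. Invariant curves have Pl\"ucker degree $1$ in type (A) and at most $2$ in type (C). In type (B) we have $c_1\cdot\beta_0=\dim X+1$. So in all three types $c_1\cdot\beta\le c_1\cdot\beta_0$. Also, $H_S^*(X)$ is free over $H_S^*(pt)$, so $\RM_1(\beta)$ must have a fixed point. By Proposition \ref{loc}, $\beta-\beta_0$ is effective or zero. It follows that $\beta=\beta_0$.

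\subsection{Step 3}\label{step3}
For $p\in\calP$ the orbit of $(p,\phi(p))$ has dimension $\delta_{\beta_0}$. In type (A) it consists of pairs of distinct points on a line, and has dimension $\dim X+2n-1$. In type (B) it is open in $X\times X$. In type (C) it consists of the pairs $V,V'$ which meet in a line $\ell$, with $V/\ell$ and $V'/\ell$ in duality. Its dimension is $(2n-2)+2(4n-11)=10n-24$, while $\dim X=6n-15$ and $c_1\cdot\beta_0=4n-8$.

So this orbit is $O_{\beta_0}$, and Lemma \ref{finite} applies. In particular the normal bundle $N$ of $C_p$ has no nonzero section vanishing at both $p$ and $\phi(p)$. Since $N$ is globally generated, its summands have degrees $0$ and $1$.

\smallskip
\emph{Type {\rm(A)}.} A real line is a flag $A\subset B$ of $\jmath$-stable subspaces of dimensions $2m$ and $2m+2$. The space $\RM_1(\beta_0)$ is the bundle $\PP(B/A)$ over the manifold of these flags. The fixed flags are indexed by the pairs $(I,j)$. The Euler class of the base at such a flag is $\pm E_{I,j}(a_1^2,\dots,a_n^2)$. The sign is the same for all $(I,j)$, because permutations of the $a_i$ are realized in the connected group $SO(2n)$ or $Sp(n)$. Integration over the fiber turns $f$ into $f^\flat(a_I^2;a_j^2)$. Localization on the base gives the stated formula.

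\smallskip
\emph{Type {\rm(B)}.} The map $\ev$ is a diffeomorphism over the nonempty open set $\{x:(x,\phi(x))\in O_{\beta_0}\}$. So its degree is $\pm1$.

\smallskip
\emph{Type {\rm(C)}.} Let $\calQ\subset\PP^{2n-1}$ be the quadric. Its real locus $\calQ^\phi$ is the quotient of a product of two even-dimensional spheres by $\pm1$. It is connected and orientable. Hence so is the $\delta_{\beta_0}$-dimensional manifold
$$
\widetilde Z=\{(\ell,V):\ \ell\in\calQ^\phi,\ \ell\subset V\in X\}.
$$
Its image $Z=\{V:V\cap\overline V\ne0\}$ contains the image of $\ev$. The open subset of $\widetilde Z$ where $V\cap\overline V=\ell$ maps homeomorphically onto an open subset $Z^\circ$ of $Z$. On its complement $V$ contains a real plane through $\ell$. The complement therefore has dimension at most
$$
(2n-2)+(2n-4)+2(2n-6)\le\delta_{\beta_0}-2.
$$
So $Z^\circ$ is a connected manifold, and a top-dimensional homology class of $Z$ is determined by its multiplicity at one point of $Z^\circ$. The images of $[\RM_1(\beta_0)]$ and $[\widetilde Z]$ both have multiplicity $\pm1$ at $p\in\calP$. They agree up to sign, also equivariantly, since we are in the top degree.

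Next, $[\calQ^\phi]=\pm\sqrt{\eu}\,(\ell^\perp/\ell)$ in $H_S^*(\calQ)$. Indeed, both classes vanish at the non-real fixed points. At each of the two real fixed points both equal $\pm a_1\cdots a_{n-1}$, where $\pm a_i$ are the nonzero weights of $S$ on $\CC^{2n}$. The tangent Euler classes of $\calQ$ at these two points coincide, and both classes have integral zero for degree reasons. So each class takes opposite values at the two points, which proves the claim.

Finally, on $\PP(V)$ we have $\sqrt{\eu}\,(\ell^\perp/\ell)=\pm\sqrt{\eu}\,(V^\perp/V)\,c_2(V/\ell)$. The push-forward of $c_2(V/\ell)$ to $X$ is $1$. This proves part (2).

\smallskip
The non-equivariant limit of $\zeta$ is nonzero. In type (B) this is clear. In type (C) it follows from the last identity, since $[\calQ^\phi]^2=\pm\chi(\calQ^\phi)=\pm2$ and $H^*(\calQ)\to H^*(\PP(V))$ is injective. In type (A) take $f=s_{\lambda(\alpha,(1^m))}$ with $\alpha$ the full rectangle. Then \eqref{littlewood} and \eqref{push} below give $\int\zeta f=\pm1$. Theorem \ref{intro} follows.

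\subsection{Step 4}
Fix $p\in\calP$. Write $C=C_p\subset X^{S'}$ and $x=x_p$. A generic element of $\operatorname{Lie}S'$ splits the normal bundle as $N=N_+\oplus N_-$ according to the signs of the weights. The involution exchanges the two summands, so each has degree $h$. Split $N_+$ equivariantly into line bundles. Exactly $h$ of them have degree one. Write their weights at $p$ and $\phi(p)$ as $w_i+x$ and $w_i-x$. Their conjugates in $N_-$ have weights $x-w_i$ at $p$. This is the description given in \ref{data}.

The space $\RM_l(C,d)$ of real maps $u$ to $C$ is a union of components of $\RM_l(d\beta_0)^{S'}$. Its normal bundle is the real part of $H^0(u^*N)$. Projection identifies this with the complex vector bundle $H^0(u^*N_+)$. We orient $\RM_l(C,d)$ by means of this complex structure. Property (O1) is inherited.

To check (O2), take a real curve $\Sigma$ with a tail $\Sigma'$ of degree $e$ attached at $\xi$, and with the conjugate tail $\overline{\Sigma'}$. On the target of the gluing map the normal space has a filtration with quotients
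$$
H^0(\Sigma,N_+),\qquad H^0(\Sigma',N_+(-\xi)),\qquad H^0(\overline{\Sigma'},N_+(-\bar\xi)).
$$
On the source the first two terms are the same, and the third is $H^0(\Sigma',N_-(-\xi))$. The two third terms are identified antilinearly, and have complex dimension $eh$. By \eqref{even} the gluing sign for $C$ is therefore
$$
\eps(e\beta_0)(-1)^{eh}=(-1)^{e(h+1)+eh}=(-1)^e.
$$
So Proposition \ref{line} applies to $C$. Denote its coefficients by $c^C_{p,d}$.

The class $e_d=\eu(H^0(u^*N_+))$ is the same for all fixed irreducible covers $u$ of degree $d$. Hence $c_{p,d}=c^C_{p,d}/e_d$, which vanishes for even $d$. A summand of $N_+$ of degree zero contributes to $e_d$ a factor independent of $d$. The $i$-th summand of degree one contributes the weights $w_i+rx/d$ with $r=-d,-d+2,\dots,d$. Thus for odd $d$
$$
\frac{e_d}{e_1}=\prod_{\substack{0<r<d\\ r\ \mathrm{odd}}}\ \prod_{i=1}^h\Big(w_i^2-\frac{r^2}{d^2}x^2\Big).
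$$
Localization for $\ev:\RM_1(\beta_0)\to X$ gives $c_{p,1}=\zeta|_p/\eu(T_pX)$. Substituting into Proposition \ref{loc} we obtain part (3). Theorem \ref{main} is proved.

\subsection{Products}\label{products}
Let $G$ be semisimple. Then $\phi$ permutes the factors of $X$. If there is no real edge, all invariants vanish. Otherwise, as in Step 1, a real edge $Y$ is a flag manifold of a group whose simple roots form one $\theta$-orbit. They cannot lie in two factors exchanged by $\phi$, because $\dim Y$ is odd.

Hence $X=X_1\times X'$ as a real variety, where $X_1$ has simple group, and $Y=Y_1\times\{y\}$ with $y$ a real fixed point. By Lemma \ref{odd}, $X_1$ is the only $\phi$-stable simple factor of odd dimension, so it does not depend on $Y$. The real orientation restricts to $X_1\times\{y\}$. Thus $X_1$ is of type (A), (B) or (C).

For a class $\beta$ coming from $X_1$ we have $\RM_l(X,\beta)=\RM_l(X_1,\beta)\times(X')^\phi$. Every $T$-invariant curve moves in a single factor. So Steps 2 and 4 apply as before, and Theorem \ref{main}(2),(3) hold for $X$ with $\zeta=\zeta_{X_1}\otimes[(X')^\phi]$. Here $(X')^\phi$ carries the orientation induced by the product decomposition for $\beta_0$.

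\section{Proof of Theorem \ref{half}}\label{S6}

\subsection{Schur polynomials}
Let $X$ be of type (A). We lift $\sigma_\lambda$ to the Schur polynomial $s_\lambda$ in the equivariant Chern roots. This class is odd exactly when $|\lambda|$ is odd.

Evaluate the bialternant formula for $s_\lambda$ at $(y_1,-y_1,\dots,y_m,-y_m,y)$. Replace the rows of $y_i$ and $-y_i$ by their sum and difference. The numerator then vanishes unless $m$ or $m+1$ of the exponents $\lambda_i+k-i$ are odd. In the first case it is even in $y$, and so is the denominator. In the second case $\lambda=\lambda(\alpha,\nu)$ as in \ref{schubert}, and both determinants split into two blocks. We obtain a factorization of Littlewood's type:
\begin{equation}\label{littlewood}
s^\flat_{\lambda(\alpha,\nu)}(u_1,\dots,u_m;v)=\pm s_\alpha(u_1,\dots,u_m,v)\,s_\nu(u_1,\dots,u_m).
\end{equation}
For all other $\lambda\subset k\times(2n-k)$ we have $s_\lambda^\flat=0$.

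Let $\kappa$ have at most $m$ parts and let $|J|=m+1$. Expanding the numerator of $s_\kappa(\xi_J)$ along its column of ones gives
\begin{equation}\label{push}
\sum_{j\in J}\frac{s_{\kappa+(1^m)}(\xi_{J\setminus j})}{E_{J\setminus j,\,j}(\xi)}=\frac{s_\kappa(\xi_J)}{\prod_{i\in J,\ l\notin J}(\xi_i-\xi_l)}.
\end{equation}

\begin{Prop}\label{two}
Let $|\lambda|$ and $|\mu|$ be odd, and let $\xi_1,\dots,\xi_n$ be the roots of $\xi^n=(-1)^nQ^2$. Then, with a sign depending only on the real orientation,
$$
\sum_dQ^d\la\sigma_\lambda,\sigma_\mu\ra_d=\pm\,Q\sum_{I,j}\frac{s_\lambda^\flat(\xi_I;\xi_j)\,s_\mu^\flat(\xi_I;\xi_j)}{E_{I,j}(\xi)}.
$$
\end{Prop}

\begin{proof}
Here $q=(-1)^nQ^2$. We work equivariantly, and let $\xi_i=a_i^2+O(q)\in\calK[[q]]$ be the roots of $\pi(\xi)=\prod_i(\xi-a_i^2)-q$. Put
$$
R(f)=\sum_{I,j}\frac{f^\flat(\xi_I;\xi_j)}{E_{I,j}(\xi)}.
$$
We claim that $R(s_\lambda)$ does not depend on $q$ for $\lambda\subset k\times(2n-k)$. Let $\Delta$ denote the Vandermonde determinant. With a sign depending only on $m$,
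$$
\frac1{E_{I,j}(\xi)}=\pm\frac{\Delta(\xi_I)\,\Delta(\xi_I,\xi_j)}{\prod_{i\in I\cup\{j\}}\pi'(\xi_i)}.
$$
By \eqref{littlewood}, $s_\lambda^\flat(u;v)\Delta(u)\Delta(u,v)$ has degree at most $2n-2$ in each variable. It vanishes when two variables coincide, so we may sum over all $(m+1)$-tuples of roots and divide by $m!$. For $r\le2n-2$ the sum $\sum_i\xi_i^r/\pi'(\xi_i)$ is the complete symmetric polynomial of degree $r-n+1<n$ in the roots. It does not involve the constant term of $\pi$. This proves the claim. Setting $q=0$ and using Theorem \ref{main}(2), we get $\int_X\zeta s_\lambda=\pm R(s_\lambda)$.

We now use the presentation of the equivariant quantum cohomology of $X$ and the quantum Giambelli formula \cite{Mi,GK}. Since $k$ is odd, they give the following. Evaluating the basis elements $s_\lambda$ at any $k$ distinct roots of $\prod_i(y^2-a_i^2)=q$ defines a homomorphism for the product $\star$.

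The functional $R$ is a linear combination of such evaluations, at sets of the form $(y_1,-y_1,\dots,y_m,-y_m,y)$. On these sets $H=2ny$, $s_\lambda=ys_\lambda^\flat$ and $s_\mu=ys_\mu^\flat$. So $2n\,s_\lambda\star s_\mu\star H^{-1}$ takes the value $y\,s_\lambda^\flat s_\mu^\flat$. Now \eqref{twopt} gives the stated formula with the equivariant $\xi_i$. Its right hand side is $Q$ times a symmetric polynomial in the $\xi_i$, so we may set $a_1=\dots=a_n=0$.
\end{proof}

\subsection{End of the proof}
Take $\lambda,\mu$ as in Theorem \ref{half}. By \eqref{littlewood} and \eqref{push}, the sum in Proposition \ref{two} equals
$$
\pm\sum_{|J|=m+1}\frac{s_\alpha(\xi_J)\,s_{\alpha'}(\xi_J)\,s_\kappa(\xi_J)}{\prod_{i\in J,\ l\notin J}(\xi_i-\xi_l)}.
$$
By the Vafa--Intriligator formula \cite{Be}, this is
$$
\pm\sum_e\big((-1)^mq\big)^e\la\sigma_\alpha,\sigma_{\alpha'},\sigma_\kappa\ra_e^{\Gr(m+1,n)}.
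$$
Comparing the coefficients of $Q^{2e+1}$ proves Theorem \ref{half}.

For example, take $m=1$, $n=3$, $\alpha=\alpha'=(1,1)$ and $\kappa=(1)$. There is one line through two points of $\PP^2$, so $\la\sigma_{(3,3,3)},\sigma_{(3,2)}\ra_3=\pm1$ on $\Gr(3,6)$. Thus, for either real structure of type (A), some real rational cubic passes through a general point and meets a general Schubert variety of type $(3,2)$.

\end{document}
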